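\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\sH}{\mathsf H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\fM}{\mathfrak M}
\newcommand{\tM}{\widetilde{\mathfrak M}}
\newcommand{\tGa}{\widetilde\Gamma}
\newcommand{\tG}{\widetilde G}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\title[The integral monodromy group of double covers]
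{The monodromy group over $\Z$ of double covers of $\PP^n$ branched along hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the discrete monodromy group of the family of double covers of $\PP^n$ branched along $m$ hyperplanes in general position, for all $n\ge1$ and all even $m\ge n+3$. It consists of the isometries of a unimodular lattice that satisfy explicit linear and quadratic congruences at the prime $2$. Its $2$-adic closure has level exactly $2^{\min(n+1,\,m-n-1)}$, and we give a formula for the index. We deduce the adelic geometric monodromy in every characteristic other than $2$, completing the theorem of Xia and Xu for odd primes $\ell$. For double octics, the group has index $2^{198}$ in the level two subgroup of $\Sp_{20}(\Z)$.
\end{abstract}
\maketitle

\section{Introduction}

The monodromy group of hyperelliptic curves with ordered branch points is known over $\Z$. A'Campo \cite{AC} proved that the pure braid group maps onto the level two subgroup of the symplectic group; see \cite{AP} for the $\ell$-adic images in positive characteristic. All the constraints thus come from the prime $2$.

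For double covers of $\PP^n$ branched along $m$ hyperplanes, Matsumoto, Sasaki and Yoshida \cite{MSY} found the group when $(n,m)=(2,6)$. Generators for the related hypergeometric monodromy are given in \cite{MSTY}, and Zariski density is studied in \cite{GSSZ,SXZ,Xu}. Xia and Xu \cite{XX} determined the mod-$\ell$ and $\ell$-adic images for every odd prime $\ell$. Here we determine the $2$-adic image, the adelic image and the discrete group itself, for all $(n,m)$.

\smallskip
\noindent\textbf{Conventions.}
We fix $n\ge1$ and an even integer $m\ge n+3$, and put
\[
k=n+1,\quad \epsilon=(-1)^n,\quad \nu=\min(n,m-2-n),\quad b_i=\tbinom{m-2}{i},\quad d=b_n.
\]
Unless otherwise specified, $I,J,K,L$ are $k$-subsets of $\{1,\dots,m\}$. They are ordered lexicographically, and their distance is $d_{IJ}=|I\setminus J|$. For a group $S$ acting on a lattice, $S(N)$ is the kernel of reduction modulo $N$.

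\smallskip
Let $\tM$ be the space of $k\times m$ matrices whose maximal minors $\Delta_I$ are all nonzero. The columns are linear forms $\ell_1,\dots,\ell_m$ on $\PP^n$, and they define the double cover $X\colon w^2=\prod\ell_j$, with involution $\iota$. As in \cite{XX}, let $\fM\subset\tM$ be the slice where the first $k$ columns form the identity matrix, the next is $(1,\dots,1)^{\mathsf t}$, and the others have first entry $1$. Over $\mathbb C$, write $\Gamma\subset\tGa$ for the monodromy groups of $\fM$ and $\tM$ on
\[
V=H_n(X,\Q)^{\iota=-1}\simeq H^n(X,\Q)^{\iota=-1}.
\]

We now describe the answer. Let $e_1,\dots,e_m$ be the standard basis of $\Z^m$, let $\partial$ be the antiderivation of $\ext\Z^m$ with $\partial e_i=1$, and put
\[
\omega=\sum_i(-1)^ie_i,\qquad \sH=\ker(\partial\colon\Z^m\to\Z)/\Z\omega,\qquad \Lambda=\ext^n\sH .
\]
The rule $e_i\cdot e_j=\operatorname{sgn}(j-i)$ induces a unimodular alternating form on $\sH$. Taking determinants gives a unimodular $\epsilon$-symmetric form $(\,,\,)$ on $\Lambda$, with isometry group $\Aut(\Lambda)$. Let $\delta_I\in\Lambda$ be the class of $\partial e_I$, where $e_I=\bigwedge_{i\in I}e_i$. Let $\Omega$ be the Gram matrix of the $\delta_I$. Put $U=\Aut(\Lambda\otimes\Z_2)$ and $\cE=\operatorname{End}(\Lambda\otimes\Z_2)$, and regard $x\otimes y$ as the endomorphism $z\mapsto(y,z)x$.

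For a matrix $A=(a_{IJ})$ over $\Z_2$, set
\[
\pi(A)=\sum a_{IJ}\,\delta_I\otimes\delta_J\in\cE,\qquad A^*=\epsilon A^{\mathsf t},\qquad N(A)=\pi\bigl((A\Omega A^*)^{\triangle}\bigr),
\]
where $\triangle$ takes the upper triangular part and halves the diagonal. Put
\[
\cT=\{A: a_{IJ}\in2^{1+d_{IJ}}\Z_2\text{ for all }I,J\},\qquad
\mathfrak g=\{\pi(A):A\in\cT,\ A^*=-A\}.
\]
Let $\tG$ be the set of all $1+\pi(A)$ such that $A\in\cT$ and
\begin{equation}\label{eq:quad}
\pi(A)+N(A)\in\mathfrak g .
\end{equation}
Call $I$ \emph{frozen} if $I\subset\{1,\dots,n+2\}$, or if $I=\{2,\dots,n+1,j\}$ with $j\ge n+3$. There are $m$ frozen sets, and their minors are constant on $\fM$. Let $G$ be the set of $g\in\tG$ for which $(g-1)/2$ is congruent modulo $2$ to a sum of tensors $\delta_I\otimes\delta_I$ with $I$ not frozen.

\begin{theorem}\label{thm:main}
Condition \eqref{eq:quad} depends only on $\pi(A)$. The sets $G$ and $\tG$ are open subgroups of $U$, and $\tG=G\times\{\pm1\}$. There is an isomorphism $V\simeq\Lambda\otimes\Q$ under which
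\[
\Gamma=\Aut(\Lambda)\cap G,\qquad \tGa=\Aut(\Lambda)\cap\tG ,
\]
and these groups are dense in $G$ and $\tG$, respectively.
\end{theorem}

To measure the size of $G$, let $\chi_j$ be the coefficient of $u^{k-j}x^jy^j$ in
\[
\frac{(1+u+x+y)^m}{(1+x)(1+y)(1+x/u)(1+y/u)(1-xy/u)}\in\Z[u^{\pm1}][[x,y]],
\]
and put
\[
r_j=d^2-\chi_j+2(-1)^j\binom{m-3}{j}+\binom{m-3}{2j+1},\qquad
t_j=\sum_{|i-n|\le j+1}b_i-\sum_{i=0}^{2j+1}b_i .
\]

\begin{theorem}[Level and index]\label{thm:index}
The group $G$ lies in $U(2)$ and contains $U(2^{\nu+1})$, but it does not contain $U(2^\nu)$. Moreover,
\[
[G:G(4)]=2^{\binom mk-m},\qquad [U(4):G(4)]=2^{e},\quad\text{where}\quad e=\frac12\sum_{j=1}^{\nu-1}(r_j+t_j).
\]
\end{theorem}

For odd $\ell$, let $K_\ell$ be the $\ell$-adic closure of $\Gamma$. We use the following result of Xia and Xu \cite[Thms.~1.1, 1.2 and 5.4]{XX}. On the lattice $H^n(X,\Z_\ell)^{\iota=-1}$, the group $K_\ell$ is the full symplectic group if $n$ is odd. If $n$ is even, it is generated by the image of the integral spin group and one Picard--Lefschetz reflection. In both cases it is also the closure of $\tGa$.

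\begin{theorem}[Adelic geometric monodromy]\label{thm:adelic}
Over any algebraically closed field of characteristic $p\ne2$, the geometric monodromy group of $\fM$ on $\prod_{\ell\ne p}H^n(X,\Q_\ell)^{\iota=-1}$ is, in suitable bases,
\[
\Bigl\{(g_\ell)\in G\times\prod_{\ell\ne2,p}K_\ell:\ \text{the sign }\det g_\ell\text{ is independent of }\ell\Bigr\}.
\]
\end{theorem}

For hypersurfaces, the integral monodromy is obtained from the theory of vanishing lattices; see \cite{Be}. That theory does not apply here, because every Picard--Lefschetz transformation is trivial on $\Lambda/2\Lambda$. Instead we show that each $I$ determines an invariant sublattice of $\Lambda$, which yields the divisibilities defining $\cT$. Condition \eqref{eq:quad} is a quadratic refinement in the sense of Wall and Bak \cite{Bak}, with $\mathfrak g$ as form parameter.

The hard step is to find all relations, modulo $2$, among the tensors $\delta_I\otimes\delta_J$ with $d_{IJ}\le j$. We use the Bernstein--Gelfand--Gelfand construction \cite{BGG} to reduce this to the cohomology of line bundles on a quadric surface. To pass from $\Z_2$ to $\Z$, we produce unipotent subgroups, following the strategy of \cite{SV}, and apply the congruence subgroup property. The use of the Kummer cover and of the hyperelliptic locus comes from \cite{GSSZ,SXZ,Xu,XX}.

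Sections~\ref{sec:covers} and \ref{sec:PL} contain the topology, and Section~\ref{sec:quadric} determines the relations. Theorems~\ref{thm:main} and \ref{thm:index} are proved in Section~\ref{sec:main}. Section~\ref{sec:cons} deduces Theorem~\ref{thm:adelic} and gives examples.

\section{The covers}\label{sec:covers}

Until Section~\ref{sec:cons}, the covers are defined over $\mathbb C$.

\subsection{Double and Kummer covers}
Adjoining square roots of all the $\ell_j$ gives the smooth Kummer cover $Y\to X$, which is Galois of degree $2^{m-2}$ \cite[\S2.2]{XX}. Hence $X$ satisfies rational Poincar\'e duality, and $V$ carries an intersection form $x\cdot y$.

For a loop $\gamma$ in $\tM$, let $w_I(\gamma)$ be the winding number of $\Delta_I$. Multiplying the first row by $z\in S^1$ gives a \emph{row loop}. It has all $w_I=1$, and its monodromy is trivial because it is a loop of coordinate changes. Multiplying column $a$ by $z$ gives a \emph{column loop}, with $w_I=|I\cap\{a\}|$ and monodromy $\iota=-1$. Row operations and column scalings give $\tM\simeq\fM\times\operatorname{GL}_k\times\mathbb G_m^{m-1}$ \cite[proof of Prop.~5.5]{XX}. Therefore
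\begin{equation}\label{eq:pm}
\tGa=\Gamma\cdot\{\pm1\}.
\end{equation}
In particular $\Gamma$ is normal in $\tGa$, so we may use any base point in $\tM$.

\subsection{The hyperelliptic lattice}
Choose real numbers $p_1<\dots<p_m$. View $\PP^n=\Sym^n\PP^1$ as the space of polynomials $f$ of degree at most $n$, and take $\ell_j(f)=f(p_j)$ as base point. Let $C$ be the curve $y^2=\prod(x-p_j)$. Then $X$ is the quotient of $C^n$ by the group generated by $S_n$ and the even products of the hyperelliptic involutions \cite[Lem.~2.5]{SXZ}. Write $\varpi\colon C^n\to X$ for the quotient map.

Identify $H_1(C,\Z)$ with $\sH$ by sending the suitably oriented cycle over $[p_i,p_{i+1}]$ to $c_i=e_{i+1}-e_i$. By the K\"unneth formula,
\begin{equation}\label{eq:iso}
a_1\wedge\dots\wedge a_n\longmapsto 2^{1-n}\varpi_*(a_1\times\dots\times a_n)
\end{equation}
is an isomorphism $\Lambda\otimes\Q\to V$. This is the isomorphism of Theorem~\ref{thm:main}. Since $\varpi^*\varpi_*$ is the sum over the Galois group,
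\begin{equation}\label{eq:form}
x\cdot y=\pm2^{1-n}(x,y),
\end{equation}
with a sign depending only on $n$.

Suppose that $a_1,\dots,a_n$ are the differences of the two lifts of $n$ arcs that end at branch points and have disjoint interiors. Then $a_1\times\dots\times a_n$ consists of $2^n$ cubes. So \eqref{eq:iso} sends $a_1\wedge\dots\wedge a_n$ to $\pm(\sigma-\iota\sigma)$, where $\sigma$ is a lift to $X$ of the product of the arcs.

The family descends to $\tM/S_m$, and braids of the points $p_j$ act on $\Lambda$ through $\sH$. They act on $\overline{\sH}=\sH/2\sH$ by permuting the $e_i$. Pure braids give loops in $\tM$, so A'Campo's theorem shows that
\begin{equation}\label{eq:acampo}
\ext^n\bigl(\Sp(\sH)(2)\bigr)\subset\tGa .
\end{equation}

Put $\sH^I=2\sH+\langle e_a-e_b:a,b\in I\rangle$ and $\Lambda^I=\ext^n\sH^I\subset\Lambda$.

\begin{lemma}\label{lem:delta}
\begin{enumerate}
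\item The map $e_I\mapsto\delta_I$ identifies $\Lambda$ with the quotient of $\ext^k\Z^m$ by the images of $\partial$ and $\omega\wedge$. The $\delta_I$ with $m\in I$ and $1\notin I$ form a basis, and any two such sets have distance at most $\nu$.
\item We have $2(\delta_I,\delta_J)\in2^{d_{IJ}}\Z$, and $(\delta_I,\delta_J)$ is odd if $d_{IJ}=1$. If $n$ is even, then $(\delta_I,\delta_I)=1$.
\item $\Lambda^I\subset\sum_K2^{d_{IK}}\Z\,\delta_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use the basis of $\Z^m$ formed by $e_m$, $\omega$ and the $e_i-e_m$ with $1<i<m$.

The vector $\delta_I$ is the wedge of the successive differences of the $e_i$, $i\in I$. Modulo $2$, the form on $\sH$ is the dot product. The matrix whose determinant is $(\delta_I,\delta_J)$ therefore has rank at most $|I\cap J|=n+1-d_{IJ}$ modulo $2$. Also $(\delta_I,\delta_J)$ is congruent to the number of $n$-subsets of $I\cap J$. For $I=J$ the matrix is skew and tridiagonal, with entries $1$ just above the diagonal. This proves (2).

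For (3), fix $a\in I$. Then $\sH^I$ is spanned by the $e_b-e_a$ with $b\in I$ and the $2(e_b-e_a)$ with $b\notin I$. Take wedges of these generators.
\end{proof}

At any point of $\tM$, let $X_I\subset X$ be the open set where $\prod_{j\notin I}\ell_j\ne0$. Let $Z$ be the ramification divisor, and put $Z_I=Z\cap X_I$. Since $\iota$ fixes $Z$, we have $V=H_n(X,Z;\Q)^{\iota=-1}$.

\begin{proposition}\label{prop:lattices}
At the base point, $\Lambda^I$ is the image of
\[
1-\iota\colon H_n(X_I,Z_I;\Z)\longrightarrow V.
\]
These images form a local system on $\tM$.
\end{proposition}

\begin{proof}
The second assertion holds because the arrangement is a relative normal crossings divisor, hence topologically locally trivial.

Choose a connected graph in $\PP^1$ with vertices $p_i$, $i\in I$, such that each face contains exactly one $p_j$ with $j\notin I$. Retract the punctured faces onto the graph and lift this retraction to $C$. This deforms $(X_I,Z_I)$ onto its part lying over the $n$-th symmetric power of the graph. So $H_n(X_I,Z_I;\Z)$ is the Borel--Moore homology of a double cover of the $n$-th symmetric power of the union of the open edges.

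The components of this symmetric power are products of spaces $\Sym^a\mathbb R\simeq\mathbb R\times[0,\infty)^{a-1}$. They are contractible, and they have no Borel--Moore homology if some $a\ge2$. Hence the group is generated by lifts of products of $n$ distinct edges. By the description following \eqref{eq:form}, its image is the $n$-th exterior power of the image of
\[
1-\iota\colon H_1\bigl(C\setminus\{p_j\}_{j\notin I},\{p_i\}_{i\in I};\Z\bigr)\longrightarrow\sH .
\]
Closed loops contribute $2\sH$. A path from $p_a$ to $p_b$ contributes $e_b-e_a$ modulo $2\sH$. The last image is therefore $\sH^I$.
\end{proof}

\section{A Picard--Lefschetz type formula}\label{sec:PL}

Near a general point of $\{\Delta_I=0\}$, the hyperplanes indexed by $I$ bound a small simplex. It is the convex hull, in an affine chart, of their $k$ points of $n$-fold intersection. Let $\sigma$ be a lift of it to $X$. A \emph{vanishing cycle of type $I$} is a class obtained by transporting $\pm(\sigma-\iota\sigma)$ to the base point. Put $T_\delta=1-2\,\delta\otimes\delta$.

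\begin{proposition}\label{prop:PL}
\begin{enumerate}
\item A meridian of $\{\Delta_I=0\}$ acts by $T_\delta^{\pm1}$, where $\delta$ is the corresponding vanishing cycle. These elements generate $\tGa$.
\item The class $c_1\wedge\dots\wedge c_n$ is a vanishing cycle.
\item A vanishing cycle $\delta$ of type $I$ lies in $\Lambda^I$ and is congruent to $\delta_I$ modulo $2\Lambda$. If $n$ is even, then $(\delta,\delta)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The chain $\sigma$ is a relative cycle of $(X_I,Z_I)$, so $\delta\in\Lambda^I$ by Proposition~\ref{prop:lattices}.

Over a general point of $\{\Delta_I=0\}$, the Kummer cover acquires $2^{m-n-2}$ nodes. The local model is $\sum_{i\in I}z_i^2=t$, where the $z_i^2$ are multiples of the $\ell_i$ \cite[Props.~3.5 and 3.6]{XX}. Each vanishing sphere consists of $2^{n+1}$ lifts of the small simplex, and a single sign change reverses its orientation. So it pushes forward to $\pm2^n\delta$. Apply the classical Picard--Lefschetz formula to the pullback of $x\in V$, and push forward. By \eqref{eq:form}, the meridian sends $x$ to
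\[
x\pm2^{2-m}\,2^{m-n-2}\,4^n(\delta\cdot x)\delta=x\pm2(\delta,x)\delta .
\]
Meridians generate $\pi_1(\tM)$, so $\tGa\subset\Aut(\Lambda)(2)$.

Let $I_0=\{1,\dots,k\}$. The product $\prod_{i\le n}[p_i,p_{i+1}]$ maps onto the simplex of polynomials
\[
\sum_{i\le k}a_i\prod_{j\le k,\ j\ne i}(x-p_j),\qquad a_i\ge0,\quad\sum a_i=1.
\]
By interlacing, this map is a homeomorphism of the interiors. The simplex is bounded by the hyperplanes indexed by $I_0$ and misses the others. Move the first hyperplane through $a_1=t$, $0\le t\le1$. The simplex shrinks to a point and still misses the others. This persists after a small perturbation of the path, which we choose to run in $\tM$ and to end at a general point of $\{\Delta_{I_0}=0\}$. This proves (2).

As $\Delta_I$ is irreducible, the vanishing cycles of type $I$ form one $\tGa$-orbit. It contains the image of $\delta_{I_0}=c_1\wedge\dots\wedge c_n$ under a braid taking $I_0$ to $I$. This gives (3). For even $n$, the meridian is an isometry and $(\delta,\delta)=1$, so it equals $T_\delta$.
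\end{proof}

We next lift the monodromy to matrices. We also write $*$ for the adjoint on $\cE$. Then $\pi(A^*)=\pi(A)^*$ and $\pi(A\Omega A')=\pi(A)\pi(A')$. For $A,A'\in\cT$, Lemma~\ref{lem:delta}(2) gives
\begin{equation}\label{eq:val}
v_2(a_{IJ}\,\Omega_{JK}\,a'_{KL})\ge1+d_{IJ}+d_{JK}+d_{KL}\ge1+d_{IL}.
\end{equation}
So $\cT$ is a ring with involution under the product $A\Omega A'$. Set
\[
A\circ A'=A+A'+A\Omega A',\qquad \Phi(A)=A+A^*+A\Omega A^* .
\]
After adjoining a unit to this ring, $1+A\circ A'=(1+A)(1+A')$ and $1+\Phi(A)=(1+A)(1+A)^*$. Hence
\begin{equation}\label{eq:Phi}
\Phi(A\circ A')=\Phi(A)\quad\text{whenever }\Phi(A')=0 .
\end{equation}
For $A\in\cT$, the matrix $A-(A+A^*)^\triangle$ lies in $\cT$ and is negated by $*$. Therefore, modulo $\mathfrak g$,
\begin{equation}\label{eq:N}
\begin{aligned}
\pi(A)+N(A)&\equiv\pi\bigl(\Phi(A)^\triangle\bigr),\\
N(A+A')&\equiv N(A)+N(A')+\pi(A)\pi(A')^* .
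\end{aligned}
\end{equation}

\begin{proposition}\label{prop:lift}
The monodromy of a loop $\gamma$ is $1+\pi(A_\gamma)$ for some $A_\gamma\in\cT$ with
\[
\Phi(A_\gamma)=0,\qquad A_\gamma\equiv2\operatorname{diag}(w_I(\gamma))\pmod4 .
\]
Consequently $\tGa\subset\tG$ and $\tG\,\tGa\subset\tG$.
\end{proposition}

\begin{proof}
Write a vanishing cycle of type $I$ as $\delta=\sum x_K\delta_K$ with $x_K\in2^{d_{IK}}\Z$. Then $x_I$ is odd, since $\delta\notin2\Lambda$. For the meridian take $A=\pm2xx^{\mathsf t}$, where the sign is negative if $n$ is even. It lies in $\cT$ by the triangle inequality, and
\[
\Phi(A)=(1+\epsilon)A+4\epsilon(\delta,\delta)xx^{\mathsf t}=0.
\]
Compose these matrices, using \eqref{eq:Phi} and $A\circ A'\equiv A+A'\pmod4$. The two inclusions follow from \eqref{eq:Phi} and \eqref{eq:N}.
\end{proof}

\section{Connections with sheaves on a quadric}\label{sec:quadric}

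Write a matrix as a tensor $\sum a_{IJ}e_I\otimes e_J$. Let $M_j$ be the $\Z_2$-module of matrices supported on $d_{IJ}\le j$, and put
\[
F_j=\pi(M_j),\qquad R_j=M_j\cap\ker\pi,\qquad W_j=\overline{\cE}/\overline F_j .
\]
Here a bar denotes the image in $\overline{\cE}=\cE/2\cE$. By Lemma~\ref{lem:delta}(1), $F_\nu=\cE$.

The \emph{standard relations} in $R_j$ are the tensors
\[
\partial e_{I'}\otimes e_J\quad(|I'|=k+1),\qquad(\omega\wedge e_{I'})\otimes e_J\quad(|I'|=k-1),
\]
where the symmetric difference of $I'$ and $J$ has fewer than $2j$ elements, together with their transposes. Let $\tau(x\otimes y)=y\otimes x$. For an $\F_2$-space $W$ with an involution $\tau$, write $\widehat H(W)=\ker(1+\tau)/\operatorname{im}(1+\tau)$.

\begin{proposition}\label{prop:dims}
Let $0\le j<\nu$.
\begin{enumerate}
\item The span of the standard relations in $\ker(M_j/2M_j\to\overline{\cE})$ has codimension $b_{2j+1}$ if $j\ge1$, and $m-1$ if $j=0$.
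\item $\dim W_j=r_j$.
\item $\dim\widehat H(W_j)=t_j$, and the map $\widehat H(W_j)\to\widehat H(W_{j+1})$ is zero.
\end{enumerate}
\end{proposition}

\subsection{The complex}
We work over $\F_2$ in this subsection, so there are no signs. Put
\[
\mathsf M=\ext\F_2^m\otimes\ext\F_2^m=\F_2[x_i,y_i]/(x_i^2,y_i^2)=(\mathsf A\oplus\mathsf B)^{\otimes m},
\]
where $\mathsf A=\langle1,xy\rangle$ and $\mathsf B=\langle x,y\rangle$. Let $\mathsf M_s$ be the part with $s$ factors $\mathsf B$. It is spanned by the monomials $x_Iy_J$, with $I,J$ of any size, whose symmetric difference has $s$ elements. The operators $\partial$ and $\omega\wedge$ on the two factors give four commuting operators of square zero. Let $S=\F_2[\alpha_x,\alpha_y,\beta_x,\beta_y]$, graded by degree. Then $\mathsf M\otimes S$ is a complex with differential
\[
\mathsf D=\alpha_x\partial_x+\alpha_y\partial_y+\beta_x\omega_x+\beta_y\omega_y .
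\]
The basis used in Lemma~\ref{lem:delta}(1) shows that $\mathsf M$ is free over the exterior algebra on the four operators. The complex computes $\operatorname{Ext}^*(\F_2,\mathsf M)$ over this self-injective algebra. So its only cohomology is the common kernel of the operators, in degree zero. This kernel is
\begin{equation}\label{eq:Z}
\omega_x\omega_y\ext(\mathsf K\otimes\mathsf B)\simeq\ext(\overline{\sH}\otimes\mathsf B),\qquad \mathsf K=\ker(\partial\colon\F_2^m\to\F_2).
\end{equation}

The differential is a sum over the $m$ factors $\mathsf A\oplus\mathsf B$. On each factor it consists of the generic $2\times2$ matrix
\[
\phi\colon\mathsf B\to\mathsf A,\qquad x\mapsto\alpha_x+\beta_y\,xy,\quad y\mapsto\alpha_y+\beta_x\,xy,
\]
and its adjugate $\phi'\colon\mathsf A\to\mathsf B$. Thus $S$ is the coordinate ring of $\operatorname{Hom}(\mathsf B,\mathsf A)$, and the algebraic group $\SL(\mathsf A)\times\SL(\mathsf B)$ acts on the complex. The monomial $x_Iy_J$ has weight $(|I|+|J|-m,\ |I|-|J|)$. The exchange $\tau$ of $x$ and $y$ belongs to $\SL(\mathsf B)$.

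Let $\mathsf C$ be the part of the complex of $\mathsf A$-weight $2k-m$. It is a complex of $\SL(\mathsf B)$-modules with even weights, and from now on ``weight'' refers to $\SL(\mathsf B)$. Assign to $\mathsf M_s\otimes S_p$ the \emph{height} $(s+p)/2$, which is an integer on $\mathsf C$. The maps $\phi$ preserve the height, and the maps $\phi'$ raise it by one. So the terms of height greater than $j$ form a subcomplex $\mathsf C_j$.

\begin{lemma}\label{lem:sheaf}
Let $0\le j<\nu$. The $\SL(\mathsf B)$-module $\bigoplus_{p\ge1}H^p(\mathsf C_j)$ has a filtration with the following quotients, one for each $0\le i\le2j+1$:
\[
\begin{array}{lll}
\ext^i\overline{\sH}\otimes\Sym^{2j-2i}\mathsf B&\text{in degree }2j+1-i,&\text{if }i\le j,\\[3pt]
\ext^i\overline{\sH}\otimes(\Sym^{2i-2j-2}\mathsf B)^\vee&\text{in degree }2j+2-i,&\text{if }i>j .
\end{array}
\]
\end{lemma}

\begin{proof}
On $\PP^3=\operatorname{Proj}S$, form the complex $\mathscr C_j$ with differential $\mathsf D$ and terms $\mathsf M_s\otimes\cO(p)$ in degree $p\in\Z$, where $s+p$ is even and greater than $2j$. It is bounded below. The only higher cohomology of its terms is $H^3$, and this occurs only for $p\le-4$. Hence, for $p\ge1$, the group $H^p(\mathsf C_j)$ is the part of $\mathsf A$-weight $2k-m$ in the hypercohomology $\mathbb H^p(\mathscr C_j)$.

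To find the cohomology sheaves, filter by height. The piece of height $l$ is
\[
\bigl(\mathsf B\otimes\cO(-1)\xrightarrow{\ \phi\ }\mathsf A\otimes\cO\bigr)^{\otimes m}(2l).
\]
Put $q=\det\phi$ and $Q=\{q=0\}=\PP(\mathsf A)\times\PP(\mathsf B)$, so that $\operatorname{coker}\phi=\cO_Q(1,0)$. Locally some entry of $\phi$ is a unit. In suitable bases we then have $\phi=\operatorname{diag}(1,q)$ and $\phi'=\operatorname{diag}(q,1)$. Use these bases in all $m$ factors. The summands of the tensor power that involve the first block are acyclic. The remaining summand is $\ext\F_2^m\otimes\cO$, graded by $s$, and on it
\[
\mathsf D=q\,\partial+\omega\wedge .
\]
The homology of $q\,\partial$ in degree $s$ is $\ext^s\mathsf K\otimes\cO_Q$.

Intrinsically, the second block is $\cO(-2)\xrightarrow{q}\cO$ tensored with a local extension of the line bundle $\cO_Q(1,0)$. The comparison map between two choices of this block is multiplication by a function, the same in both degrees. The local descriptions therefore glue, equivariantly, to
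\[
\ext^s\mathsf K\otimes\cO_Q(m+2l-2s,\ 2l-2s).
\]
The next differential is $\omega\wedge$, from $(l,s)$ to $(l+1,s+1)$. It is exact on $\ext\mathsf K$. So only its kernel at the lowest height $l=j+1$ survives. For $s=i+1$ this kernel is $\ext^i\overline{\sH}$, and we obtain
\[
\mathscr H^{2j+1-i}(\mathscr C_j)=\ext^i\overline{\sH}\otimes\cO_Q(m+2j-2i,\ 2j-2i).
\]

This sheaf has only $H^0$ for $i\le j$, only $H^1$ for $j<i\le j+m/2$, and only $H^2$ for larger $i$. Since $m\ge4$, the hypercohomology spectral sequence degenerates. The groups $H^2$ contribute in degrees at most $j+2-m/2\le0$. The groups $H^1$ contribute in positive degree exactly when $i\le2j+1$. For $i\le2j+1$ we have $m+2j-2i\ge|2k-m|$, so the $\mathsf A$-weight $2k-m$ occurs exactly once in $\Sym^{m+2j-2i}\mathsf A$. The K\"unneth formula gives the list.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dims}]
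Put $\mathsf Z=H^0(\mathsf C)$ and $\mathsf Z_j=H^0(\mathsf C_j)$. Identify $\mathsf M$ with its dual by making the monomials orthonormal. Transposition then exchanges $\partial$ and $\omega\wedge$. In weight zero, $\mathsf Z$ is dual to $\overline{\cE}$ and $\mathsf Z_j$ is dual to $W_j$. Likewise $H^0(\mathsf C/\mathsf C_j)$ is dual to the quotient of $M_j/2M_j$ by the standard relations.

(1) The required codimension is the dimension, in weight zero, of
\[
\operatorname{coker}\bigl(\mathsf Z\to H^0(\mathsf C/\mathsf C_j)\bigr)=H^1(\mathsf C_j).
\]
In Lemma~\ref{lem:sheaf}, degree one occurs for $i=2j+1$, and also for $i=0$ when $j=0$.

(2) The weight zero part of $\mathsf C/\mathsf C_j$ has Euler characteristic $\chi_j$. Indeed, count the basis vectors $1,xy,x,y$ by $1,u,x,y$, and the variables $\alpha_x,\alpha_y,\beta_y,\beta_x$ by $-x,-y,-x/u,-y/u$. The relevant monomials of height $l$ are those counted by $\pm u^{k-l}x^ly^l$, and the factor $(1-xy/u)^{-1}$ sums over $l\le j$. Lemma~\ref{lem:sheaf} now gives
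\[
d^2-\chi_j=\dim W_j-\sum_{i=0}^{j}(-1)^ib_i+\sum_{i=j+1}^{2j+1}(-1)^ib_i .
\]
Since $\sum_{i\le a}(-1)^ib_i=(-1)^a\binom{m-3}a$, this is (2).

(3) The raising operator $E=x\,\partial/\partial y$ in the Lie algebra of $\SL(\mathsf B)$ has square zero on every rational representation. Write $h$ for its homology, and $h^a$ for the part of weight $2a$. This homology has long exact sequences and satisfies the K\"unneth formula. Directly from the monomial bases, $h(\mathsf B)=0$ and $h(\F_2[x,y])=\F_2[y^2]$. Thus $h(\Sym^{2a}\mathsf B)$ is a line of weight $-2a$, and $h$ of the dual module is a line of weight $2a$.

Regard $\mathsf C$ as a double complex with differentials $\mathsf D$ and $E$. Its total degree is $p+a$, and it is finite-dimensional in each total degree. Put $z_l=\sum_{|i-n|\le l}b_i$. We have
\[
h(\mathsf M\otimes S)=\mathsf M_0\otimes\F_2[\alpha_y^2,\beta_x^2].
\]
So the height $l$ part of $h(\mathsf C)$ lies in total degree $l$, and its dimension is
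\[
\sum_{i+i'=l}\binom m{k+i-i'}=z_l+z_{l+1}.
\]
Hence the total cohomology of $\mathsf C_j$ lies in degrees greater than $j$, and that of $\mathsf C/\mathsf C_j$ lies in degrees at most $j$. The total cohomology of $\mathsf C$ is $h(\mathsf Z)$. By \eqref{eq:Z}, it lies in degree zero and has dimension $d=z_0$. It follows that the total cohomology of $\mathsf C_j$ is concentrated in degree $j+1$. By Euler characteristics, it has dimension $z_{j+1}$.

Consider the other spectral sequence, with terms $h^a(H^p(\mathsf C_j))$. By Lemma~\ref{lem:sheaf}, the terms with $p\ge1$ all have total degree $j+1$, and their dimensions add up to $\sum_{i\le2j+1}b_i$. The only possible target of a differential is therefore $h^{j+2}(\mathsf Z_j)$. But $\mathsf Z/\mathsf Z_j$ embeds in $\bigoplus_{s\le2j}\mathsf M_s$, whose weights are at most $2j$. So $h^{j+1}(\mathsf Z/\mathsf Z_j)=0$, and hence $h^{j+2}(\mathsf Z_j)=0$. We conclude that $h(\mathsf Z_j)$ has dimension $t_j$ and lies in the single weight $2j+2$.

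In $\SL_2(\F_2)$, the element $\tau$ is conjugate to the upper unipotent element $\tau'$. The operator $1+\tau'$ is $E$ plus terms that raise the weight further. Filter $(\mathsf Z_j,1+\tau')$ by weight. The spectral sequence starts with $h(\mathsf Z_j)$, and so degenerates. Thus $\dim\widehat H(\mathsf Z_j)=t_j$. Moreover, every class for $1+\tau'$ is represented in weights at least $2j+2$, and every cycle in weights greater than $2j+2$ is a boundary. If $j+1<\nu$, it follows that $\widehat H(\mathsf Z_{j+1})\to\widehat H(\mathsf Z_j)$ is zero.

Finally, $\tau$ exchanges opposite weight spaces, so $\widehat H$ depends only on the weight zero part. Dualizing proves (3). For $j+1=\nu$, the map is zero because $W_\nu=0$.
\end{proof}

\subsection{The integral relations}
Call a matrix \emph{one-sided} if some index lies in $I\setminus J$ for all its nonzero entries $a_{IJ}$, or lies in $J\setminus I$ for all of them.

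\begin{proposition}\label{prop:relations}
\begin{enumerate}
\item The kernel of $M_0/2M_0\to\overline{\cE}$ is spanned by the identity matrix and the matrices $\operatorname{diag}(|I\cap\{a,b\}|)$ with $a\ne b$.
\item For $1\le j<\nu$, the module $R_j$ is generated by the standard relations and by relations $A'-A''$ with $A',A''\in M_j$ one-sided.
\item $F_j\cap2\cE=2F_j$ for all $j\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $j<\nu$. Put $\lambda_i=(-1)^i$ and $\lambda_L=\prod_{i\in L}\lambda_i$. The tensor
\[
\kappa=\sum_i\lambda_i(e_i-e_a)\otimes(e_i-e_a)\in\sH\otimes\sH
\]
is independent of $a$, because $\sum\lambda_i=0$ and $\omega=0$ in $\sH$. Define
\[
\theta_a=\lambda_a\sum_{|L|=k-j,\ a\in L}\lambda_L\,e_L\otimes e_L .
\]
By the Cauchy--Binet formula, the class of $(\partial\otimes\partial)\theta_a$ is the $(n-j)$-th exterior power of $\kappa\colon\sH^\vee\to\sH$. So this class is also independent of $a$.

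Let $j=0$. Then $\theta_a-\theta_b$ lies in $R_0$. So does $\sum\lambda_Ie_I\otimes e_I$, since $k$ times it equals $\sum_a\lambda_a\theta_a$. These relations reduce to the matrices in (1). The reductions span the space of functions $I\mapsto c+\sum_{a\in I}u_a$ with $\sum_au_a=0$. Such a function vanishes exactly when all $u_a$ are equal and $c=ku_1$. The span therefore has dimension $m-1$, and it is the whole kernel by Proposition~\ref{prop:dims}(1).

Let $j\ge1$. Choose disjoint $(j+1)$-sets $D\ni a$ and $D'\ni b$. Multiplying factor by factor, put
\[
A'=\theta_a\wedge(\partial e_D\otimes\partial e_{D'}),\qquad A''=\theta_b\wedge(\partial e_D\otimes\partial e_{D'}).
\]
Since $\partial(e_L\wedge\partial e_D)=\partial e_L\wedge\partial e_D$, we have $\pi(A')=\pi(A'')$. The nonzero entries of $A'$ have $I=L\sqcup(D\setminus a)$ and $J=L\sqcup(D'\setminus c)$ with $c\in D'$. Thus $A'$ is one-sided and lies in $M_j$. The same holds for $A''$.

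To see that there are enough of these relations, take a set $L_0$ of size $k-j-1$ and define
\[
\psi_{L_0}\colon M_j/2M_j\longrightarrow\ext^{2j+1}\bigl(\F_2^m/\langle\omega,\ e_i\ (i\in L_0)\rangle\bigr)
\]
as follows. It sends $e_I\otimes e_J$ to $e_{(I\cup J)\setminus L_0}$ if $d_{IJ}=j$ and $L_0\subset I\cap J$, and to zero otherwise. This map kills the standard relations. Indeed, a relation involving $\partial$ contributes two equal terms or none, and one involving $\omega$ contributes a multiple of $\omega$.

We have $\psi_{L_0}(A')=e_D\wedge\partial e_{D'}$. If $a\notin L_0$, this holds because only $L=L_0\cup\{a\}$ contributes. If $a\in L_0$, both sides vanish, the left one being a multiple of $\omega$. With the same computation for $A''$, we get
\[
\psi_{L_0}(A'-A'')=\partial e_{D\cup D'}\quad\text{for every }L_0 .
\]
The elements $\partial e_{D\cup D'}$ span $\ext^{2j+1}\overline{\sH}\subset\ext^{2j+1}(\F_2^m/\omega)$. Any nonzero element of this space survives in the target of some $\psi_{L_0}$. To see this, expand it in $e_1,\dots,e_{m-1}$, and choose $L_0\subset\{1,\dots,m-1\}$ disjoint from one of its monomials. This is possible because $j\le m-n-2$. So the $A'-A''$ span a space of dimension at least $b_{2j+1}$ modulo the standard relations.

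By Proposition~\ref{prop:dims}(1), in all cases the elements of $R_j$ that we have listed span the kernel of $M_j/2M_j\to\overline{\cE}$. Thus $A\in M_j$ and $\pi(A)\in2\cE$ imply $A\in R_j+2M_j$, which is (3). Since $R_j\cap2M_j=2R_j$, Nakayama's lemma gives (2).
\end{proof}

Put $\cE^-=\{Y\in\cE:Y^*=-Y\}$ and $P_j=\{\pi(A):A\in M_j,\ A^*=-A\}$. Then $\mathfrak g=\sum_j2^{j+1}P_j$, and
\[
P_j=(1-\tau)F_j\quad(n\text{ even}),\qquad P_j=F_0+(1+\tau)F_j\quad(n\text{ odd}).
\]
By Lemma~\ref{lem:delta}(1), $P_j=\cE^-$ for $j\ge\nu$.

\begin{corollary}\label{cor:P}
We have $P_j\cap2\cE\subset2P_{j+1}$ for all $j$. For $1\le j<\nu$, the codimension of $\overline P_j$ in $\overline{\cE^-}$ is $(r_j+t_j)/2$.
\end{corollary}

\begin{proof}
Let $\mathcal S=\ker(1+\tau)$ and $\mathcal A=\operatorname{im}(1+\tau)$ in $\overline{\cE}$. Then $\overline{\cE^-}$ is $\mathcal A$ for even $n$ and $\mathcal S$ for odd $n$. Since the $\delta_I$ contain a basis, $\mathcal S=\mathcal A+\overline F_0$. If $(1+\tau)Y\in\overline F_j$, then $Y$ defines a class in $\widehat H(W_j)$. By Proposition~\ref{prop:dims}(3), $Y\in\mathcal A+\overline F_{j+1}$. Hence
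\begin{equation}\label{eq:alt}
\mathcal A\cap\overline F_j\subset(1+\tau)\overline F_{j+1}.
\end{equation}

Suppose $2Y\in P_j$. Then $Y\in F_j\cap\cE^-$ by Proposition~\ref{prop:relations}(3). If $n$ is odd, subtract an element of $F_0=P_0$, so that in either case $\overline Y\in\mathcal A$. By \eqref{eq:alt}, $Y$ differs from an element of $P_{j+1}$ by some $2Y'$. Here $Y'\in F_{j+1}\cap\cE^-$, again by Proposition~\ref{prop:relations}(3). Since $2Y'=Y'-Y'^*\in P_{j+1}$, we get $Y\in P_{j+1}$.

For $j\ge1$ and either parity, $\overline{\cE^-}/\overline P_j\simeq\mathcal A/(1+\tau)\overline F_j$. For odd $n$ this uses \eqref{eq:alt} with index $0$. The map $1+\tau$ identifies this quotient with
\[
\overline{\cE}/(\mathcal S+\overline F_j)=W_j/(1+\tau)W_j,
\]
whose dimension is $(\dim W_j+\dim\widehat H(W_j))/2$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{The $2$-adic monodromy}
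Put $\mathfrak a=\pi(\cT)=\sum_j2^{j+1}F_j$. If a sum $\sum_{i\ge a}2^{i+1}Y_i$ is divisible by $2^{a+2}$, then $Y_a\in2\cE$. By Proposition~\ref{prop:relations}(3) and Corollary~\ref{cor:P}, the first term can then be absorbed in the second, both in $\mathfrak a$ and in $\mathfrak g$. Thus
\begin{equation}\label{eq:strict}
\mathfrak a\cap2^{j+1}\cE=\sum_{i\ge j}2^{i+1}F_i,\qquad
\mathfrak g\cap2^{j+1}\cE=\sum_{i\ge j}2^{i+1}P_i .
\end{equation}

\begin{proposition}\label{prop:welldef}
If $A\in\cT$ and $\pi(A)=0$, then $N(A)\in\mathfrak g$. Hence condition \eqref{eq:quad} depends only on $\pi(A)$.
\end{proposition}

\begin{proof}
Let $\mathcal R=\cT\cap\ker\pi$. By \eqref{eq:N}, the first assertion implies the second, and the $A\in\mathcal R$ with $N(A)\in\mathfrak g$ form a submodule $\mathcal R'$. For $A\in\mathcal R$ we have $N(A)+N(A)^*=0$. So it suffices to prove that $N(A)\in2\mathfrak a+\mathfrak g$. Indeed, the component $2Y$ then satisfies $2Y=Y-Y^*\in\mathfrak g$.

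Let $A\in\cT$ be one-sided. In a nonzero product $a_{IJ}\Omega_{JK}a_{LK}$, some index lies in $I$ and $L$ but in neither $J$ nor $K$, or the reverse. Hence $d_{IJ}+d_{JK}+d_{KL}$ exceeds $d_{IL}$, and it is at least $2$. By \eqref{eq:val}, $(A\Omega A^*)^\triangle\in2\cT$, so $N(A)\in2\mathfrak a$. By \eqref{eq:N}, adding an element of $2\cT$ to $A$ does not change $N(A)$ modulo $2\mathfrak a+\mathfrak g$.

Now let $1\le j<\nu$. In a standard relation $\rho\in R_j$, the terms with $d_{IJ}=j$ form a one-sided matrix: use any index in the symmetric difference of $I'$ and $J$. The other terms of $2^{j+1}\rho$ lie in $2\cT$. So $2^{j+1}\rho\in\mathcal R'$. For a relation $A=A'-A''$ with $A',A''\in\cT$ one-sided, \eqref{eq:N} gives $N(A)\equiv N(A')-N(A'')$, so $A\in\mathcal R'$. By Proposition~\ref{prop:relations}(2), $2^{j+1}R_j\subset\mathcal R'$.

If $\gamma$ has trivial monodromy, then $A_\gamma\in\mathcal R'$ by \eqref{eq:N}, because $\Phi(A_\gamma)=0$. This applies to the row loop and to products of two column loops. By Propositions~\ref{prop:lift} and \ref{prop:relations}(1), we can subtract such elements from any $A\in\mathcal R$ to make it divisible by $4$.

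If $A\in\mathcal R$ is divisible by $2^{j+1}$, then $2^{-j-1}A$ reduces into the kernel of $M_j/2M_j\to\overline{\cE}$. By Proposition~\ref{prop:relations}(3), subtracting an element of $2^{j+1}R_j$ makes $A$ divisible by $2^{j+2}$. We may therefore assume that $2^{\nu+1}$ divides $A$. Then $N(A)\in2^{2\nu+1}\cE\subset2\mathfrak a$.
\end{proof}

For a set $S\subset\cE$, let $\gr_jS\subset\overline{\cE}$ consist of the reductions of $2^{-j-1}(g-1)$, for $g\in S$ with $g\equiv1\pmod{2^{j+1}}$.

\begin{theorem}\label{thm:2adic}
The closure of $\tGa$ in $U$ is $\tG$. Moreover, $\gr_0\tG=\overline F_0$, and $\gr_j\tG=\overline P_j$ for $j\ge1$.
\end{theorem}

\begin{proof}
Clearly $\gr_0\tG\subset\overline F_0$. Let $j\ge1$, and let $g\in\tG$ be congruent to $1$ modulo $2^{j+1}$. By \eqref{eq:strict}, $g=1+\pi(A)$ for some $A\in\cT$ divisible by $2^{j+1}$. By Proposition~\ref{prop:welldef}, this $A$ satisfies \eqref{eq:quad}. Also $N(A)\in2^{2j+1}\cE\subset2^{j+2}\cE$. The second equality in \eqref{eq:strict} now gives $\gr_j\tG\subset\overline P_j$.

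Conversely, each $\gr_j\tGa$ is a subspace, and $\gr_0\tGa=\overline F_0$ by Proposition~\ref{prop:PL}. Group commutators give $[\gr_j\tGa,\gr_0\tGa]\subset\gr_{j+1}\tGa$. Squares give $\gr_j\tGa\subset\gr_{j+1}\tGa$ for $j\ge1$. For odd $n$, the elements $T_\delta^2$ give $\overline F_0\subset\gr_1\tGa$.

Put $s_I=\delta_I\otimes\delta_I$ and $s_{IJ}=(1+\tau)(\delta_I\otimes\delta_J)$ in $\overline{\cE}$. By Lemma~\ref{lem:delta}(2), $[s_I,s_K]=s_{IK}$ if $d_{IK}=1$. If $d_{IK}\ge2$, choose $J$ with $d_{JK}=1$ and $d_{IJ}=d_{IK}-1$. Then
\[
[s_{IJ},s_K]=(\delta_J,\delta_K)s_{IK}+(\delta_I,\delta_K)s_{JK}=s_{IK}.
\]
By induction, $\overline P_j\subset\gr_j\tGa$ for all $j\ge1$. Thus $\gr_j\tGa=\gr_j\tG$ for every $j$.

Since $\tG\,\tGa\subset\tG$, successive right multiplications by elements of $\tGa$ bring any element of $\tG$ arbitrarily close to $1$. So $\tGa$ is dense in $\tG$. Finally, $\tG$ is compact by its definition.
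\end{proof}

\begin{corollary}\label{cor:normalized}
We have $\Gamma=\tGa\cap G$ and $\tG=G\times\{\pm1\}$. The closure of $\Gamma$ is $G$.
\end{corollary}

\begin{proof}
A loop in $\fM$ has $w_I=0$ for frozen $I$, so $\Gamma\subset G$ by Proposition~\ref{prop:lift}. There are $\binom mk-m$ sets that are not frozen, whereas $\dim\overline F_0=\binom mk-m+1$ by Proposition~\ref{prop:dims}(1). Thus $G$ is a proper open subgroup of $\tG$. The assertions follow from \eqref{eq:pm} and Theorem~\ref{thm:2adic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
The preceding proof gives $[G:G(4)]=2^{\binom mk-m}$, and $G(4)=\tG(4)$ by definition. The logarithm shows that $\gr_jU=\overline{\cE^-}$ for $j\ge1$. By Theorem~\ref{thm:2adic} and Corollary~\ref{cor:P}, $\gr_jG$ has codimension $(r_j+t_j)/2$ in this space for $1\le j<\nu$, and codimension zero for $j\ge\nu$. This gives the index and the inclusion $U(2^{\nu+1})\subset G$. If $\nu\ge2$, then $t_{\nu-1}=b_{2\nu}>0$, so $U(2^\nu)\not\subset G$. If $\nu=1$, the same holds because $-1\notin G$.
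\end{proof}

\subsection{The monodromy over $\Z$}
Suppose first that $\nu=1$. Then $\Lambda\simeq\sH$ as a module for $\Sp(\sH)$. By \eqref{eq:acampo} and Proposition~\ref{prop:PL}, $\tGa=\Aut(\Lambda)(2)$. Together with Corollary~\ref{cor:normalized}, this proves Theorem~\ref{thm:main} in that case.

Assume from now on that $\nu\ge2$, so that $d\ge6$. Let $\mathbf G$ be $\Sp(V)$ for odd $n$ and $\operatorname{Spin}(V)$ for even $n$. For $0\ne a\in\sH$, the subspace $a\wedge\ext^{n-1}(a^\perp)$ is totally isotropic of dimension $\binom{m-4}{n-1}\ge2$. So $\mathbf G$ has $\Q$-rank at least two. We use two theorems about such groups.
\begin{enumerate}
\item[(a)] Finite-index subgroups of the integral points of the unipotent radicals of two opposite proper parabolic $\Q$-subgroups generate an arithmetic subgroup. This is due to Tits, Vaserstein, Raghunathan and Venkataramana; see \cite[Prop.~4.10]{BM}.
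\item[(b)] Every arithmetic subgroup of $\mathbf G(\Q)$ is a congruence subgroup \cite{BMS,Ra,PR}.
\end{enumerate}

\begin{lemma}\label{lem:finite}
The group $\tGa$ has finite index in $\Aut(\Lambda)$.
\end{lemma}

\begin{proof}
The vectors $c_1,\dots,c_{m-2}$ form a basis of $\sH$. Put
\[
v=c_{n+2},\qquad\delta=c_1\wedge\dots\wedge c_n,\qquad \xi=c_1\wedge\dots\wedge c_{n-1}\wedge v .
\]
Since $v$ is orthogonal to $c_1,\dots,c_n$, we have $(\xi,\xi)=(\xi,\delta)=0$. Choose $b\in\sH$ orthogonal to $c_1,\dots,c_{n-1},v$ and with $b\cdot c_n=1$. The map $x\mapsto x+2(b\cdot x)v+2(v\cdot x)b$ lies in $\Sp(\sH)(2)$ and sends $\delta$ to $\delta+2\xi$. So $\delta+2\xi$ is a vanishing cycle.

Let $\mathbf N$ be the unipotent radical of the stabilizer of $\Q\xi$. An element $g\in\mathbf N$ acts on $\xi^\perp$ by $x\mapsto x+(u_g,x)\xi$. The map $g\mapsto u_g$ identifies the abelianization of $\mathbf N$ with $\xi^\perp/\Q\xi$. Let $\Sigma$ be the $\Q$-span of the $u_g$ with $g\in\tGa\cap\mathbf N$. Taking $g=T_\delta^{-1}T_{\delta+2\xi}$ shows that $\delta\in\Sigma$. The stabilizer of $\xi$ in $\tGa$ preserves $\Sigma$. Hence $\Sigma$ contains every vanishing cycle $\delta'\in\xi^\perp$ with $(\delta',\delta)\ne0$. We claim that these cycles span $\xi^\perp$.

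Let $W\subset\sH\otimes\Q$ be the orthogonal complement of $c_1,\dots,c_{n-1},v$. Then $v\in W$, $\dim W\ge2$, and $\xi^\perp=W\wedge\ext^{n-1}\sH$. The variety
\[
\mathcal Y=\{\gamma\in\Sp(\sH\otimes\mathbb C):\gamma v\in W\otimes\mathbb C\}
\]
is irreducible, since the stabilizer of $v$ is connected. Its points in $\Sp(\sH)(2)$ are Zariski dense. Indeed, the primitive vectors of $W\cap\sH$ congruent to $v$ modulo $2$ are dense in $W$, they lie in the $\Sp(\sH)(2)$-orbit of $v$, and the level two points are dense in the stabilizer of $v$.

A braid taking $c_1$ to $\pm v$ gives a vanishing cycle $\delta_1=v\wedge v_2\wedge\dots\wedge v_n$. The form has maximal rank on the corresponding $n$-plane, and $v$ is not in its radical. By Witt's theorem, $\mathcal Y$ moves this plane to a general $n$-plane through any given nonzero vector of $W$. So the vectors $\gamma\delta_1$, $\gamma\in\mathcal Y$, span $\xi^\perp\otimes\mathbb C$. As $\delta\notin\Q\xi$, the condition $(\gamma\delta_1,\delta)\ne0$ defines a nonempty open subset of $\mathcal Y$. Its level two points are still dense, and the claim follows from \eqref{eq:acampo}.

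Thus $\tGa\cap\mathbf N$ is Zariski dense in $\mathbf N$, and so has finite index in $\mathbf N(\Z)$. The vanishing cycles span $V$, so one of them, say $\delta'$, has $(\delta',\xi)\ne0$. Then $(T_{\delta'}\xi,\xi)\ne0$, and the conjugate of $\mathbf N$ by $T_{\delta'}$ is opposite to $\mathbf N$. Apply (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the results of the previous subsection, it remains to show that $\Aut(\Lambda)\cap\tG\subset\tGa$.

Let $\Gamma^\sharp$ be the full inverse image of $\tGa$ in $\mathbf G(\Q)$. For even $n$, the group $\tGa$ is generated by reflections in vectors of norm one. So for either parity, $\Gamma^\sharp$ maps onto the determinant one subgroup of $\tGa$. Its closure $\Gamma_2^\sharp$ in $\mathbf G(\Q_2)$ is a pro-$2$ group. It maps onto the determinant one subgroup of $\tG$, and it contains the kernel of this map.

For odd $\ell$, the theorem of Xia and Xu shows that the monodromy is irreducible modulo $\ell$. Hence $\Lambda\otimes\Z_\ell$ is a scalar multiple of their lattice. The same theorem then shows that the $\ell$-adic closure of $\Gamma^\sharp$ is $\mathbf G(\Z_\ell)$.

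The group $\mathbf G(\F_\ell)$ is quasisimple. So a finite simple quotient of $\mathbf G(\Z_\ell)$ is either $\mathbf G(\F_\ell)$ modulo its center or cyclic of order $\ell$. The closures at distinct primes therefore have no common simple quotient. By Goursat's lemma, the adelic closure of $\Gamma^\sharp$ is
\begin{equation}\label{eq:product}
\Gamma_2^\sharp\times\prod_{\ell\ne2}\mathbf G(\Z_\ell).
\end{equation}
By Lemma~\ref{lem:finite} and (b), $\Gamma^\sharp$ is the set of rational points of this product.

Let $g\in\Aut(\Lambda)\cap\tG$. If $n$ is odd, then $g$ lies in \eqref{eq:product}, and we are done. If $n$ is even, multiply by some $T_\delta$ to arrange $\det g=1$. The spinor norm of $g$ is a unit at every odd prime, so it is represented by one of $\pm1,\pm2$. It is a square in $\Q_2$, because $g$ lifts to $\Gamma_2^\sharp$. Hence it is trivial, and $g$ lifts to $\mathbf G(\Q)$. The lift lies in \eqref{eq:product}, so $g\in\tGa$.
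\end{proof}

\section{Some consequences}\label{sec:cons}

\begin{proof}[Proof of Theorem~\ref{thm:adelic}]
In characteristic zero, the group in question is the adelic closure of $\Gamma$. For $\nu\ge2$, the formula follows from \eqref{eq:product} and Corollary~\ref{cor:normalized}, after adjoining one reflection if $n$ is even. For $\nu=1$, use strong approximation in place of \eqref{eq:product}.

Let $\mathbb K$ be algebraically closed of characteristic $p>2$. Let $R$ be its ring of Witt vectors, with geometric generic point $\bar\eta$. The Kummer family is smooth and proper over $\fM_R$, so our sheaves are lisse there. Pull them back along the projection $\tM\to\fM$. This projection has a section, so the monodromy groups are unchanged. It suffices to prove that the fundamental groups of both geometric fibers surject onto $\pi_1(\tM_R)$.

A connected finite \'etale cover of $\tM_R$ is normal, so its generic fiber is connected. It has an $R$-point by Hensel's lemma, so this fiber is geometrically connected. This settles $\bar\eta$.

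The polynomial $\prod\Delta_I$ is reduced over $\mathbb K$. Choose an affine line over $R$ on whose reduction it has $k\binom mk$ distinct zeros, and let $L$ be the part of this line in $\tM_R$. By Zariski's theorem, $\pi_1(L_{\bar\eta})$ surjects onto $\pi_1(\tM_{\bar\eta})$. Hence $\pi_1(L)$ surjects onto $\pi_1(\tM_R)$. Now $L$ is the complement of an \'etale divisor in $\PP^1_R$. By Abhyankar's lemma and the specialization theorem for tame covers \cite[Exp.~XIII]{SGA1}, the map $\pi_1(L_{\mathbb K})\to\pi_1(L)$ is surjective. This settles the special fiber.
\end{proof}

\begin{corollary}\label{cor:index}
We have $[\Gamma:\Gamma(4)]=2^{\binom mk-m}$. The index of $\Gamma(4)$ in $\Aut(\Lambda)(4)$ is $2^e$ for odd $n$ and $2^{e-1}$ for even $n$.
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:main} and \ref{thm:index}, we need only find the closure of $\Aut(\Lambda)(4)$ in $U(4)$. For odd $n$ it is everything, by strong approximation.

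Let $n$ be even. An element $g=1+4Y\in U(4)$ has determinant one, so $\operatorname{tr}Y$ is even. Its spinor norm is $\det\frac{1+g}2$ by \cite{Za}, and this is $1$ modulo $4$. The class of $5$ occurs: take the product of the reflections in $x$ and $x+2y$, where $x,y$ are orthogonal vectors of norm $\pm1$ in the odd indefinite lattice $\Lambda$. For $g\in\Aut(\Lambda)(4)$, the rational spinor norm is one of $\pm1,\pm2$, hence trivial. By strong approximation for the spin group, the closure is the kernel of the spinor norm on $U(4)$, which has index two.
\end{proof}

\begin{remark}
The formulas give the following values.
\[
\begin{array}{c|c|c|c|c|c}
(n,m)&d&\text{level of }G&\binom mk-m&(r_j,t_j),\ 1\le j<\nu&e\\ \hline
(2,6)&6&8&14&(1,1)&1\\
(2,8)&15&8&48&(15,15)&15\\
(3,8)&20&16&62&(78,20),\ (1,1)&50
\end{array}
\]
For $(2,6)$, Corollary~\ref{cor:index} says that $\Gamma$ contains $\Aut(\Lambda)(4)$, in agreement with \cite{MSY}; the $2$-adic level $8$ comes from the spinor norm. For the Calabi--Yau double octics, $(n,m)=(3,8)$, the group $\Gamma$ is a congruence subgroup of level exactly $16$. Its index in $\Sp_{20}(\Z)(2)$ is $2^{210-62+50}=2^{198}$.
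\end{remark}

\begin{thebibliography}{MSTY}

\bibitem[AC]{AC} N.~A'Campo, \emph{Tresses, monodromie et le groupe symplectique}, Comment. Math. Helv. \textbf{54} (1979), 318--327.

\bibitem[AP]{AP} J.~Achter and R.~Pries, \emph{The integral monodromy of hyperelliptic and trielliptic curves}, Math. Ann. \textbf{338} (2007), 187--206.

\bibitem[Bak]{Bak} A.~Bak, \emph{$K$-theory of forms}, Ann. of Math. Stud. 98, Princeton University Press, 1981.

\bibitem[BMS]{BMS} H.~Bass, J.~Milnor and J.-P.~Serre, \emph{Solution of the congruence subgroup problem for $\mathrm{SL}_n$ $(n\ge3)$ and $\mathrm{Sp}_{2n}$ $(n\ge2)$}, Publ. Math. IH\'ES \textbf{33} (1967), 59--137.

\bibitem[Be]{Be} A.~Beauville, \emph{Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections compl\`etes}, Lecture Notes in Math. 1194, Springer, 1986, 8--18.

\bibitem[BM]{BM} Y.~Benoist and S.~Miquel, \emph{Arithmeticity of discrete subgroups containing horospherical lattices}, Duke Math. J. \textbf{169} (2020); arXiv:1805.00045.

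\bibitem[BGG]{BGG} I.~N.~Bernstein, I.~M.~Gelfand and S.~I.~Gelfand, \emph{Algebraic bundles over $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978), 212--214.

\bibitem[GSSZ]{GSSZ} R.~Gerkmann, M.~Sheng, D.~van Straten and K.~Zuo, \emph{On the monodromy of the moduli space of Calabi--Yau threefolds coming from eight planes in $\PP^3$}, Math. Ann. \textbf{355} (2013), 187--214.

\bibitem[MSTY]{MSTY} K.~Matsumoto, T.~Sasaki, N.~Takayama and M.~Yoshida, \emph{Monodromy of the hypergeometric differential equation of type $(3,6)$, I}, Duke Math. J. \textbf{71} (1993), 403--426.

\bibitem[MSY]{MSY} K.~Matsumoto, T.~Sasaki and M.~Yoshida, \emph{The monodromy of the period map of a $4$-parameter family of K3 surfaces and the hypergeometric function of type $(3,6)$}, Internat. J. Math. \textbf{3} (1992), 1--164.

\bibitem[PR]{PR} G.~Prasad and A.~Rapinchuk, \emph{Computation of the metaplectic kernel}, Publ. Math. IH\'ES \textbf{84} (1996), 91--187.

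\bibitem[Ra]{Ra} M.~S.~Raghunathan, \emph{On the congruence subgroup problem}, Publ. Math. IH\'ES \textbf{46} (1976), 107--161.

\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[SXZ]{SXZ} M.~Sheng, J.~Xu and K.~Zuo, \emph{The monodromy groups of Dolgachev's CY moduli spaces are Zariski dense}, Adv. Math. \textbf{272} (2015), 699--742.

\bibitem[SV]{SV} S.~Singh and T.~N.~Venkataramana, \emph{Arithmeticity of certain symplectic hypergeometric groups}, Duke Math. J. \textbf{163} (2014), 591--617.

\bibitem[XX]{XX} X.~Xia and J.~Xu, \emph{Geometric monodromy of double covers of $\PP^n$ branched along hyperplane arrangements}, arXiv:2512.07488.

\bibitem[Xu]{Xu} J.~Xu, \emph{Zariski density of monodromy groups via Picard--Lefschetz type formula}, arXiv:1609.04165.

\bibitem[Za]{Za} H.~Zassenhaus, \emph{On the spinor norm}, Arch. Math. \textbf{13} (1962), 434--451.

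\end{thebibliography}
\end{document}
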